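\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in,centering]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lie}{Lie}
\renewcommand{\phi}{\varphi}
\newcommand{\pefg}{\pi_1^{\mathrm{pro\acute{e}t}}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\IF}{\mathbb{F}}
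\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Quasi-isogenies via a tree of lattices]{Quasi-isogeny groups of supersingular abelian surfaces via a tree of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of van den Hove. It states that the Caraiani--Scholze torsor identifies the pro-\'etale fundamental group of the supersingular locus of the Siegel threefold with a group of self-quasi-isogenies of a supersingular abelian surface, and that this group is free of finite rank. We write down the inverse of the monodromy map by transport along a tree of Dieudonn\'e lattices. The argument uses no gluing of covers, no local description of the supersingular locus and no \(p\)-adic uniformization, and it includes the prime \(2\).
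\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Newton strata of PEL Shimura varieties with good reduction carry pro-\'etale torsors of quasi-isogenies, introduced by Caraiani and Scholze \cite[Proposition 1.13]{CS}. For the supersingular stratum of the Siegel threefold, the monodromy of this torsor was determined by van den Hove \cite[Theorem 1.1]{vdH}. The purpose of this paper is to give a simpler proof of his result.

Let \(p\) be a prime, let \(k=\overline{\IF}_p\), and let \(N\geq 3\) be prime to \(p\). We write \(\Aa_{2,1,N}\) for the quasi-projective fine moduli scheme over \(k\) of principally polarized abelian surfaces with symplectic level-\(N\) structure, and \(V_N\) for its reduced supersingular locus. Fix \(x=(A,\lambda,\eta)\in V_N(k)\). The torsor in question, \(\Pp_N\), lives on \(V_N\). Its structure group \(J_b(\IQ_p)\) consists of the self-quasi-isogenies of \(A[p^\infty]\) preserving \(\lambda\) up to \(\IQ_p^\times\).

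A \emph{\(p\)-quasi-isogeny} of abelian schemes is an invertible element of \(\Hom(-,-)\otimes\IZ[1/p]\). It induces an isomorphism on \(N\)-torsion, and we call it \emph{compatible} if it preserves the given polarizations (exactly) and level structures. Let \(\Gamma\subseteq J_b(\IQ_p)\) be the group of compatible \(p\)-quasi-isogenies \(A\to A\). This is the group of self-quasi-isogenies respecting \(\lambda\) and \(\eta\) that is considered in \cite{vdH}.

\begin{theorem}[van den Hove, for \(p\geq 3\)]\label{main}
The group \(\Gamma\) is free of finite rank, the group \(\pefg(V_N,x)\) is discrete, and the monodromy
\[\rho\colon\pefg(V_N,x)\to J_b(\IQ_p)\]
of \(\Pp_N\) is an isomorphism onto \(\Gamma\).
\end{theorem}

The proof in \cite{vdH} begins by computing \(\pefg(V_N,x)\). It does so through a gluing theorem for geometric covers, a formula for the fundamental group of a singular curve (see \cite{LYZ,YZ} for related and more general formulas), and the description of the components and singularities of \(V_N\) in \cite{KO,Kob}. The image and the kernel of \(\rho\) are then found by two separate inductions on diagrams of isogenies. A second proof can be assembled from the literature, in the direction indicated by \cite[Remark 1.14]{CS}. One uniformizes \(V_N\) by a Rapoport--Zink space \cite[Theorem 6.30]{RZ}, decomposes that space into projective lines as in \cite{Kai} or \cite[\S4]{KR}, identifies their incidence graph with a Bruhat--Tits building, and uses that buildings are contractible.

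Our strategy is to construct the inverse of \(\rho\) directly. The group \(\Gamma\) acts freely on a graph of Dieudonn\'e lattices, and a short computation shows that this graph is a tree. A walk in the tree gives a chain of projective lines in \(V_N\), and transport along such chains defines a homomorphism
\[s\colon\Gamma\to\pefg(V_N,x)\qquad\text{with}\qquad\rho(s(\gamma))=\gamma.\]
Since \(V_N\) is a curve, \(s\) has dense image. The torsor itself supplies an open subgroup meeting this image trivially, and this forces \(s\) to be surjective. Thus we never have to glue covers, to represent a moduli problem of quasi-isogenies, or to know how the lines meet in \(V_N\).

We use the basic formalism of \cite{BS}, the existence of \(\Pp_N\), and standard facts on abelian varieties, Dieudonn\'e modules and graphs. About \(V_N\) we assume only that it is one-dimensional \cite[Theorem 4.9]{LO} and connected \cite[Theorem 7.3 and Corollary 8.4]{Oort}. Both facts are also inputs to \cite{vdH}.

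Several ingredients are known, although we prove what we need of them. The families over \(\IP^1\) are due to Moret-Bailly \cite{MB}, and the idea of following \(\Pp_N\) along them is taken from \cite{vdH}. Their description by lattices is that of Kaiser and Kudla--Rapoport \cite{Kai,KR}. Our tree is the Bruhat--Tits tree of \(J_b\) with leaves attached, a fact we do not use; see \cite{Vol} for a unitary analogue. Proving freeness through an action on a tree of lattices is Serre's approach to a theorem of Ihara \cite[Chapter II, \S1]{Ser}. What we add is the direct passage from the tree to the fundamental group.

\textbf{Outline.} Section \ref{section pefg} collects what we need about paths and monodromy. Section \ref{section tree}, which is pure semilinear algebra, constructs the tree. The two are combined in Section \ref{section siegel} to prove Theorem \ref{main}.

\section{The pro-\'etale fundamental group}\label{section pefg}

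Let \(X\) be a connected separated scheme of finite type over \(k\). Write \(\Cov_X\) for the category of its \emph{geometric covers}, that is, of \'etale \(X\)-schemes satisfying the valuative criterion of properness. Each \(y\in X(k)\) gives a fibre functor \(\ev_y\) on \(\Cov_X\). A \emph{path} from \(y\) to \(z\) is an isomorphism \(\ev_y\to\ev_z\), and \(\pefg(X,x)=\Aut(\ev_x)\). Stabilizers of points in fibres are open in this group, so its open subgroups have trivial intersection.

\begin{theorem}[{\cite[Theorem 1.10, Lemmas 7.3.9 and 7.4.10]{BS}}]\label{BS}
The geometric covers of \(X\) are exactly the locally constant pro-\'etale sheaves on \(X\), and \(\ev_x\) is an equivalence from \(\Cov_X\) to the category of discrete sets with a continuous \(\pefg(X,x)\)-action. If \(X\) is normal, then \(\pefg(X,x)\) is the \'etale fundamental group.
\end{theorem}

In particular, every geometric cover of \(\IP^1=\IP^1_k\) is a disjoint union of copies of \(\IP^1\).

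\begin{construction}
Let \(f\colon\IP^1\to X\) be a morphism and \(a,b\in\IP^1(k)\). For \(Y\in\Cov_X\) and \(y\in\ev_{f(a)}(Y)\), there is a unique lift \(\tilde f\colon\IP^1\to Y\) of \(f\) with \(\tilde f(a)=y\). The rule \(y\mapsto\tilde f(b)\) is a path from \(f(a)\) to \(f(b)\), which we call the \emph{path along \(f\)} from \(a\) to \(b\). The paths along \(f\) from \(a\) to \(b\) and from \(b\) to \(c\) compose to the one from \(a\) to \(c\).
\end{construction}

Next, let \(J\) be a locally profinite group and \(\Pp\) a right pro-\'etale \(J\)-torsor on \(X\). For each compact open subgroup \(K\subseteq J\), the sheaf \(\Pp/K\) is locally constant, and \(\Pp_y=\varprojlim_K\Pp_y/K\). So a path from \(y\) to \(z\) induces a bijection \(\Pp_y\to\Pp_z\), which is \(J\)-equivariant by naturality. The \emph{monodromy} of \(\Pp\) at \(e\in\Pp_x\) is the continuous homomorphism \(\rho\colon\pefg(X,x)\to J\) defined by
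\[g\cdot e=e\cdot\rho(g).\]
A section \(\phi\) of \(f^*\Pp\) gives a lift of \(f\) to each \(\Pp/K\). Therefore
\begin{equation}\label{sections}
\text{the path along \(f\) from \(a\) to \(b\) sends \(\phi(a)\) to \(\phi(b)\).}
\end{equation}

\begin{lemma}\label{chains}
Assume \(\dim X=1\), and let \(\Cc\) be a set of non-constant morphisms \(\IP^1\to X\) whose images cover \(X(k)\). Let \(Y\) be a connected geometric cover of \(X\). Then the irreducible components of \(Y\) are exactly the images of the lifts of members of \(\Cc\). Any two \(k\)-points of \(Y\) are the ends of a finite sequence of \(k\)-points in which consecutive terms lie on a common lift.
\end{lemma}

\begin{proof}
The scheme \(Y\) is separated, one-dimensional and locally of finite type over \(k\). The image of a lift is closed, irreducible and not a point, so it is an irreducible component. Every component arises in this way, because it has a \(k\)-point lying on no other component, and some lift passes through that point. Finally, in a connected locally noetherian scheme, any two components are joined by a finite chain of components in which consecutive ones meet. These intersections are closed, so they contain \(k\)-points.
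\end{proof}

\section{A tree of Dieudonn\'e lattices}\label{section tree}

Let \(W=W(k)\), with Frobenius \(\sigma\). Let \(M_x\) be the covariant Dieudonn\'e module of \(A[p^\infty]\), and put \(D=M_x[1/p]\). This four-dimensional space has semilinear operators \(\sF\) and \(\sV\) with \(\sF\sV=\sV\sF=p\). The polarization gives an alternating form on \(D\), perfect on \(M_x\), such that
\[\pair{\sF u}{v}=\pair{u}{\sV v}^\sigma.\]
By a \emph{lattice} we mean a finitely generated \(W\)-submodule \(L\subset D\) of rank four that is stable under \(\sF\) and \(\sV\). Its dual \(L^\vee=\{v\in D\mid\pair{v}{L}\subseteq W\}\) is again a lattice, and duality reverses inclusions and preserves colengths. Both \(L/\sF L\) and \(L/\sV L\) have length \(2\). As \(A\) is supersingular, \(\sF\) and \(\sV\) are nilpotent on \(L/pL\).

\begin{definition}
A \emph{point} is a lattice \(M\) with \(M=M^\vee\). It is \emph{superspecial} if \(\sF M=\sV M\). A \emph{line} is a lattice \(\Lambda\) with \(\sF\Lambda=\sV\Lambda=\Lambda^\vee\). We say that \(M\) \emph{lies on} \(\Lambda\) if \(M\subseteq\Lambda\), and we let \(\Tt\) be the bipartite graph of points and lines defined by this relation.
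\end{definition}

The following lemma gives the local structure of \(\Tt\); compare \cite[\S4]{KR}.

\begin{lemma}\label{local}
\begin{enumerate}
\item A finitely generated \(W\)-module \(\Lambda\subset D\) that strictly contains a point and satisfies \(\pair{\sF\Lambda}{\Lambda}\subseteq W\) is a line.
\item The points on a line \(\Lambda\) are the \(W\)-modules \(M\) with \(\Lambda^\vee\subsetneq M\subsetneq\Lambda\). Of these infinitely many points, exactly \(p^2+1\) are superspecial.
\item Every point lies on a line, and this line is unique if the point is not superspecial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If \(M\) is the point, then \(\sF\Lambda\subseteq\Lambda^\vee\subsetneq M\subsetneq\Lambda\). The hypothesis also reads \(\pair{\Lambda}{\sV\Lambda}\subseteq W\), so \(\sV\Lambda\subseteq\Lambda^\vee\) as well. Thus \(\Lambda\) is a lattice. As \(\sF\Lambda\) and \(\sV\Lambda\) have colength \(2\) in it, both equal \(\Lambda^\vee\).

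(2) A point on \(\Lambda\) lies strictly between \(\Lambda^\vee\) and \(\Lambda\), by duality. Conversely, such a module has the form \(M=\Lambda^\vee+Wv\). It is a lattice, since \(\sF\) and \(\sV\) map it into \(\Lambda^\vee\). From \(\pair{v}{v}=0\) we get \(M\subseteq M^\vee\subsetneq\Lambda\), so \(M=M^\vee\). The \(\sigma^2\)-linear bijection \(\sV^{-1}\sF\) preserves \(\Lambda\) and \(\Lambda^\vee\), and so defines an \(\IF_{p^2}\)-structure on the plane \(\Lambda/\Lambda^\vee\). The point \(M\) is superspecial exactly when \(M/\Lambda^\vee\) is rational for this structure.

(3) Suppose that \(M\) is not superspecial. Then \(L=\sF M+\sV M\) has colength at most \(1\) in \(M\), and \(L\neq M\) by nilpotence. Any line \(\Lambda\) through \(M\) satisfies \(L\subseteq\Lambda^\vee\subsetneq M\), so the only candidate is \(\Lambda=L^\vee\). For this \(\Lambda\) we have \(\pair{\sF\Lambda}{M}=\pair{\Lambda}{\sV M}^\sigma\subseteq W\). Hence \(\sF\Lambda\subseteq M\), with colength \(1\). The nilpotent operators \(\sF\) and \(\sV\) must vanish on \(M/\sF\Lambda\), so \(\sF\Lambda=L\). By symmetry \(\sV\Lambda=L\), and \(\Lambda\) is a line.

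Suppose now that \(M\) is superspecial, and lift a basis of \(M/\sF M\) to \(e_1,e_2\in M\). For \(u=ae_1+be_2\), the reduction of \(\pair{\sF u}{u}\) modulo \(p\) is a binary form of degree \(p+1\) in the reductions of \(a\) and \(b\). So there is some \(u\in M\setminus\sF M\) with \(\pair{\sF u}{u}\in pW\). The vector \(v=\sF^{-1}u\notin M\) satisfies \(\sF v,\sV v\in M\) and \(\pair{\sF v}{v}=p^{-1}\pair{u}{\sV u}\in W\). By (1), \(M+Wv\) is a line.
\end{proof}

\begin{proposition}\label{tree}
The graph \(\Tt\) is a tree.
\end{proposition}

\begin{proof}
By Lemma \ref{local} there is a line through \(M_x\), and hence a superspecial point \(L_0\). Put \(L_n=\sF^nL_0\), so that \(\sF L_n=\sV L_n=L_{n+1}\) and \(L_{n+2}=pL_n\). For a vertex \(L\) of \(\Tt\), let \(n(L)\) be the least \(n\geq 0\) with \(L_n\subseteq L\). Define the \emph{height} of a point \(M\) as \(2n(M)\), and that of a line \(\Lambda\) as \(2n(\Lambda)+1\). The only vertex of height \(0\) is \(L_0\). If \(M\) lies on \(\Lambda\), then \(\sF\Lambda\subseteq M\subseteq\Lambda\) gives \(n(\Lambda)\leq n(M)\leq n(\Lambda)+1\). So the heights of neighbours differ by exactly \(1\). We claim that every vertex other than \(L_0\) has exactly one lower neighbour.

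Let \(M\) be a point with \(n=n(M)\geq 1\). Its lower neighbours are the lines containing
\[\Lambda=M+L_{n-1}\supsetneq M.\]
As \(M\) has colength \(1\) in any line through it, the only candidate is \(\Lambda\) itself. We have \(\sF\Lambda=\sF M+L_n\subseteq M\), and therefore
\[\pair{\sF\Lambda}{\Lambda}=\pair{\sF\Lambda}{M}+\pair{M}{L_n}^\sigma+\pair{L_n}{L_{n-1}}\subseteq W.\]
So \(\Lambda\) is a line, by Lemma \ref{local}(1).

Let \(\Lambda\) be a line and \(n=n(\Lambda)\). Its lower neighbours are the points on \(\Lambda\) containing
\[M=\Lambda^\vee+L_n.\]
The form is integral on \(M\) but not on \(\Lambda\), so \(M\neq\Lambda\). Moreover \(L_n\not\subseteq\Lambda^\vee=\sF\Lambda\). This holds by minimality if \(n\geq 1\), and because \(L_0\) is a point on \(\Lambda\) if \(n=0\). By Lemma \ref{local}(2), \(M\) is a point on \(\Lambda\), and no other point contains it.

This proves the claim. Descending from any vertex leads to \(L_0\), so \(\Tt\) is connected. It has no cycles, since a highest vertex of a cycle would have two lower neighbours.
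\end{proof}

\section{The Siegel threefold}\label{section siegel}

We now relate \(\Tt\) to \(V_N\). By Dieudonn\'e theory, lattices \(L\) correspond to isomorphism classes of pairs \((A_L,\phi_L)\), where \(\phi_L\colon A\to A_L\) is a \(p\)-quasi-isogeny and \(L\) is the preimage of the Dieudonn\'e module of \(A_L\). An inclusion \(L\subseteq L'\) corresponds to an isogeny \(A_L\to A_{L'}\) whose kernel has Dieudonn\'e module \(L'/L\). Transporting \(\lambda\) and \(\eta\) along \(\phi_L\) gives a \(p\)-quasi-isogeny \(\lambda_L\colon A_L\to A_L^\vee\) and a level structure \(\eta_L\). Recall that a homomorphism to the dual is a polarization as soon as a positive multiple of it is one \cite[\S23, Theorem 3]{Mum}. So \(\lambda_L\) is a polarization if and only if \(L\subseteq L^\vee\), and a principal one if and only if \(L=L^\vee\). In particular, each point \(M\) defines
\[[M]=(A_M,\lambda_M,\eta_M)\in V_N(k),\]
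and \([M_x]=x\).

The action of \(\Gamma\) on \(D\) preserves \(\sF\), \(\sV\) and the form. Hence \(\Gamma\) acts on \(\Tt\), preserving lines, points and superspecial points. For \(\gamma\in\Gamma\) we have
\begin{equation}\label{translate}
(A_{\gamma L},\lambda_{\gamma L},\eta_{\gamma L},\phi_{\gamma L})\cong(A_L,\lambda_L,\eta_L,\phi_L\gamma^{-1}).
\end{equation}
Conversely, if \(\iota\colon A_M\to A_{M'}\) is a compatible isomorphism, then \(\phi_{M'}^{-1}\iota\phi_M\in\Gamma\) sends \(M\) to \(M'\). Thus
\begin{equation}\label{orbits}
[M]=[M']\iff M'\in\Gamma M.
\end{equation}

Lines give rise to the families of \cite{MB}. We descend the polarization as a homomorphism rather than as a line bundle, which works for every \(p\).

\begin{construction}\label{families}
Let \(\Lambda\) be a line and \(B=A_{\Lambda^\vee}\). The kernel \(G\) of the polarization \(\lambda_{\Lambda^\vee}\) has Dieudonn\'e module \(\Lambda/\Lambda^\vee\). This is killed by \(\sF\) and \(\sV\), so \(G\cong\alpha_p\times\alpha_p\). The subgroups of order \(p\) of \(G\) form a finite locally free subgroup scheme \(H\subset G\times S_\Lambda\) over \(S_\Lambda=\IP(\Lie G)\cong\IP^1\), cut out over \((a:b)\) by the equation \(bz_1=az_2\) in the coordinates \(z_1,z_2\) of \(\alpha_p\times\alpha_p\). Consider the abelian scheme \(\XX=(B\times S_\Lambda)/H\) and the \(p\)-quasi-isogeny
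\[\phi\colon A\times S_\Lambda\xrightarrow{\phi_{\Lambda^\vee}}B\times S_\Lambda\longrightarrow\XX.\]
By Lemma \ref{local}(2), we may identify \(S_\Lambda(k)\) with the set of points \(M\) on \(\Lambda\), so that the fibre of \((\XX,\phi)\) at \(M\) is \((A_M,\phi_M)\).

Transport \(\lambda\) and \(\eta\) along \(\phi\) to get \(\lambda_\XX\) and \(\eta_\XX\), and choose \(r\) such that \(p^r\lambda_\XX\) is a polarization. On each closed fibre, \(\lambda_\XX\) is a principal polarization \(\lambda_M\). So the map \(\XX[p^r]\to\XX^\vee[p^r]\) of finite locally free group schemes induced by \(p^r\lambda_\XX\) vanishes on all closed fibres. As \(S_\Lambda\) is reduced, it vanishes. Hence \(\lambda_\XX\) is a homomorphism, and then a principal polarization. The triple \((\XX,\lambda_\XX,\eta_\XX)\) defines a morphism
\[f_\Lambda\colon S_\Lambda\to V_N,\qquad M\mapsto[M].\]
It is non-constant by \eqref{orbits}, because \(\Lambda\) carries both superspecial and non-superspecial points. It depends only on \((B,\lambda_{\Lambda^\vee},\eta_{\Lambda^\vee})\). So by \eqref{translate}, each \(\gamma\in\Gamma\) induces an isomorphism \(S_\Lambda\to S_{\gamma\Lambda}\) over \(V_N\), given on points by \(M\mapsto\gamma M\).
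\end{construction}

\begin{lemma}\label{cover}
The images of the morphisms \(f_\Lambda\) cover \(V_N(k)\).
\end{lemma}

\begin{proof}
The constructions above can be made with any \(y\in V_N(k)\) in place of \(x\). By Lemma \ref{local}(3), they give a non-constant map \(\IP^1\to V_N\) through \(y\), any two of whose \(k\)-points are related by a compatible \(p\)-quasi-isogeny. Apply Lemma \ref{chains} to the set of all these maps, with \(Y=X=V_N\). It shows that every \(y\) is related to \(x\) by a compatible \(p\)-quasi-isogeny. So \(y=[M]\) for some point \(M\) of \(\Tt\), and \(M\) lies on a line.
\end{proof}

\begin{proposition}\label{free}
The group \(\Gamma\) acts freely on \(\Tt\), and it is free of finite rank.
\end{proposition}

\begin{proof}
Suppose that \(\gamma\) fixes a vertex, and let \(L\) be the dual of that vertex, so that \(L\subseteq L^\vee\). Then \(\phi_L\gamma\phi_L^{-1}\) is an automorphism of the polarized abelian surface \((A_L,\lambda_L)\) acting trivially on \(A_L[N]\). As \(N\geq 3\), it is the identity by Serre's lemma \cite[\S21, Theorem 5]{Mum}. No edge is inverted, since \(\Gamma\) preserves the two kinds of vertices. So the action is free.

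The non-superspecial points are leaves of \(\Tt\), and deleting them gives a \(\Gamma\)-stable tree \(\Tt'\). Hence \(\Gamma\) is the fundamental group of the graph \(\Gamma\backslash\Tt'\), and it remains to see that this graph is finite. Suppose that \(f_\Lambda\) and \(f_{\Lambda'}\) have the same image, and take a non-superspecial point \(M\) on \(\Lambda\). By \eqref{orbits}, some \(\gamma M\) lies on \(\Lambda'\), and then \(\Lambda'=\gamma\Lambda\) by Lemma \ref{local}(3). By Lemmas \ref{chains} and \ref{cover}, the \(\Gamma\)-orbits of lines therefore correspond bijectively to the finitely many irreducible components of \(V_N\). Each line has \(p^2+1\) neighbours in \(\Tt'\), so the connected graph \(\Gamma\backslash\Tt'\) has finitely many edges.
\end{proof}

Let us turn to the torsor. For a family of principally polarized supersingular abelian surfaces \(\XX\) over a \(k\)-scheme \(S\), consider the quasi-isogenies from the constant group \(A[p^\infty]\) to \(\XX[p^\infty]\) that preserve the polarizations up to \(\IQ_p^\times\). By \cite[Proposition 4.3.13 and its proof]{CS}, they form a \(J_b(\IQ_p)\)-torsor on the pro-\'etale site of the perfection of \(S\), or equivalently of \(S\). Its formation commutes with pullback, as every map of torsors is an isomorphism. The torsor \(\Pp_N\) is the one attached to the universal family over \(V_N\), and \(\rho\) is its monodromy at the identity \(e\in(\Pp_N)_x\). In particular, the quasi-isogeny \(\phi\) of Construction \ref{families} gives a section of \(f_\Lambda^*\Pp_N\), whose value at \(M\) is \(\phi_M\).

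\begin{construction}
A walk \(M=M_0,\Lambda_1,M_1,\ldots,\Lambda_r,M_r=M'\) in \(\Tt\) gives a path from \([M]\) to \([M']\), namely the composite of the paths along \(f_{\Lambda_i}\) from \(M_{i-1}\) to \(M_i\). Deleting a backtrack from the walk either removes an identity or merges two consecutive paths along the same \(f_\Lambda\), so it does not change the composite. As \(\Tt\) is a tree, we obtain a well-defined path \(t(M',M)\) from \([M]\) to \([M']\) for any two points \(M\) and \(M'\). These paths satisfy
\begin{equation}\label{transport}
\begin{gathered}
t(M'',M')\,t(M',M)=t(M'',M),\qquad t(\gamma M',\gamma M)=t(M',M),\\
t(M',M)\cdot\phi_M=\phi_{M'}.
\end{gathered}
\end{equation}
The first identity is concatenation of walks, the second comes from the isomorphisms \(S_\Lambda\cong S_{\gamma\Lambda}\) over \(V_N\), and the third is \eqref{sections}. Since \([\gamma M_x]=x\), we can define
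\[s\colon\Gamma\to\pefg(V_N,x),\qquad s(\gamma)=t(M_x,\gamma M_x).\]
\end{construction}

Together with Proposition \ref{free}, the next result proves Theorem \ref{main}.

\begin{proposition}\label{inverse}
The group \(\Pi=\pefg(V_N,x)\) is discrete, and \(s\colon\Gamma\to\Pi\) is an isomorphism satisfying \(\rho(s(\gamma))=\gamma\) for all \(\gamma\in\Gamma\).
\end{proposition}

\begin{proof}
By \eqref{transport},
\[s(\gamma)s(\delta)=t(M_x,\gamma M_x)\,t(\gamma M_x,\gamma\delta M_x)=s(\gamma\delta).\]
By \eqref{translate} and \eqref{transport}, \(s(\gamma)\) sends \(\phi_{\gamma M_x}=e\cdot\gamma^{-1}\) to \(\phi_{M_x}=e\). Hence \(\rho(s(\gamma))=\gamma\), and \(s\) is an injective homomorphism.

Next we show that \(s(\Gamma)\) acts transitively on \(\ev_x(Y)\) for every connected geometric cover \(Y\) of \(V_N\). Let \(y,y'\in\ev_x(Y)\). By Lemmas \ref{chains} and \ref{cover}, they are joined by a chain of lifts of the maps \(f_\Lambda\). This means that
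\[y'=t(M_r',M_r)\cdots t(M_1',M_1)\cdot y\]
for points with \([M_1]=[M_r']=x\) and \([M_{i+1}]=[M_i']\). Translating a pair \((M_i',M_i)\) by an element of \(\Gamma\) does not change its path. So by \eqref{orbits}, we can arrange successively that \(M_1=M_x\) and \(M_{i+1}=M_i'\). Then \(M_r'=\gamma M_x\) for some \(\gamma\in\Gamma\), and \(y'=t(\gamma M_x,M_x)\cdot y=s(\gamma)^{-1}\cdot y\). This proves transitivity. By Theorem \ref{BS}, it applies to each \(\Pi\)-set \(\Pi/U\) with \(U\) an open subgroup, so
\begin{equation}\label{dense}
\Pi=s(\Gamma)\,U\qquad\text{for every open subgroup }U\subseteq\Pi.
\end{equation}

Finally, the stabilizer \(K\subseteq J_b(\IQ_p)\) of \(M_x\) is open, and \(\Gamma\cap K=1\) by Proposition \ref{free}. So the open subgroup \(U_0=\rho^{-1}(K)\) meets \(s(\Gamma)\) trivially. For every open subgroup \(U\subseteq U_0\), \eqref{dense} gives \(U_0=(s(\Gamma)\cap U_0)\,U=U\). As the open subgroups of \(\Pi\) have trivial intersection, \(U_0=1\). Thus \(\Pi\) is discrete, and \eqref{dense} with \(U=1\) shows that \(s\) is surjective.
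\end{proof}

The proof also determines the number of generators.

\begin{corollary}
If \(V_N\) has \(c\) irreducible components and \(d\) superspecial points, then \(\Gamma\cong\pefg(V_N,x)\) is free of rank \(p^2c-d+1\).
\end{corollary}

\begin{proof}
By \eqref{orbits}, Lemma \ref{cover} and the proof of Proposition \ref{free}, the connected graph \(\Gamma\backslash\Tt'\) has \(c+d\) vertices and \((p^2+1)c\) edges.
\end{proof}

\end{document}
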